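\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tr}{tr}
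\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Existential types and quantifier reduction for von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farah, Jekel and Pi proved that a $\mathrm{II}_1$ factor $\cM$ is not model complete if $M_2(\cM)$ embeds into an ultrapower of $\cM$. Under the same hypothesis we show that $\cM$ is not even nearly model complete: two tuples can agree on every existential formula and still have different types. We obtain the same conclusion, with no embedding hypothesis, for free products of diffuse tracial von Neumann algebras. We also obtain it for every separable von Neumann algebra with a type $\mathrm{III}$ summand, equipped with any faithful normal state.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{On model completeness}

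There are several degrees to which the formulas of a theory may be simplified. The theory has \emph{quantifier elimination} if every formula is a uniform limit of quantifier-free formulas. It is \emph{model complete} if every formula is a uniform limit of existential formulas, also called $\inf$-formulas. Following the terminology of discrete logic \cite{KT}, we call it \emph{nearly model complete} if every formula is a uniform limit of continuous functions of finitely many $\inf$-formulas. Each property implies the next. The last one allows $\inf$ and $\sup$ to occur side by side, and only asks that they need never be nested.

Goldbring, Hart and Sinclair \cite{GHS} showed that the hyperfinite $\mathrm{II}_1$ factor does not have quantifier elimination, and that a positive solution of the Connes embedding problem would rule out model complete $\mathrm{II}_1$ factors. Farah \cite{Farah} refuted quantifier elimination for all tracial von Neumann algebras with a type $\mathrm{II}_1$ summand, and conjectured that none of them is model complete. Farah, Jekel and Pi \cite{FJP} proved the conjecture for a separable algebra $\cM=\int^\oplus\cM_\omega\,d\omega$ under the following hypothesis:
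\begin{equation}\label{eq: FJP}
\begin{gathered}
\text{on a set of positive measure, $\cM_\omega$ is a $\mathrm{II}_1$ factor}\\
\text{such that $M_2(\cM_\omega)$ embeds into an ultrapower of $\cM_\omega$.}
\end{gathered}
\end{equation}

We strengthen their conclusion and weaken their hypothesis. Say that a complete theory has an \emph{existentially indistinguishable pair} if it has types $p,q$ and a $\sup\inf$-formula $\theta$ such that
\[
\psi(p)=\psi(q)\ \text{ for every $\inf$-formula $\psi$},\qquad \theta(p)=0,\qquad \theta(q)=1.
\]
Then $\theta$ is at distance at least $1/2$ from every continuous function of $\inf$-formulas. So the theory is not nearly model complete, and the failure occurs with the smallest possible number of quantifier blocks.

\begin{main}\label{thm: tracial}
Let $\cM$ be a tracial von Neumann algebra with a nonzero direct summand $\cN$ satisfying one of the following conditions.
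\begin{enumerate}[(1)]
\item $M_2(\cN)$ embeds into an ultrapower of $\cN$.
\item $\cN$ is elementarily equivalent to a free product of two separable diffuse tracial von Neumann algebras.
\end{enumerate}
Then $\Th(\cM)$ has an existentially indistinguishable pair. In particular, it is not nearly model complete. A summand as in \textup{(1)} exists whenever $\cM$ is separable and satisfies \eqref{eq: FJP}.
\end{main}

Case (2) places no restriction on the universal theory. By Popa's theorem \cite{Popa}, every separable $\mathrm{II}_1$ factor $\cP$ satisfies $\cP\subseteq\cP*L(\Z)\subseteq\cP^{\cU}$. Hence $\cP*L(\Z)$ always satisfies (2), while it satisfies (1) only if $\cP$ does. Theorem \ref{thm: tracial} does not settle Farah's conjecture, and \S\ref{sec: remarks} says what remains.

In \cite{FJP}, a random matrix tuple $\mathbf X$ is compared with a direct sum $\mathbf Y$ of two tuples that behave like $\mathbf X$. A witness for $\mathbf X$ yields a witness for $\mathbf Y$, so $\inf$-formulas satisfy an inequality in one direction. We borrow this direct sum argument. To obtain equality, we need a definable property that can be both destroyed and restored by taking direct sums. Connectedness of a bipartite graph is such a property, since a disconnected graph can be tiled by connected ones and conversely. We encode graphs by finite-dimensional representations of a property (T) group. Such representations were used for related purposes in \cite{Brown,Farah}.

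\subsection{On the non-tracial setting}

Farah, Jekel and Pi also asked about von Neumann algebras with an arbitrary faithful normal state \cite[\S6.3]{FJP}. They outlined an argument for type $\mathrm{III}_1$ factors and left the other types open. Arulseelan \cite[\S5]{Arulseelan} completed that argument. He also refuted model completeness for a type $\mathrm{III}_\lambda$ factor $(\cM,\phi)$, $0<\lambda<1$, under the hypothesis that $(M_2(\C)\otimes\cM,\tr_2\otimes\phi)$ embeds into an ultrapower of $(\cM,\phi)$. We show that this hypothesis holds automatically in type $\mathrm{III}$, including type $\mathrm{III}_0$, and deduce the following.

\begin{main}\label{thm: III}
Let $\cM$ be a von Neumann algebra with separable predual and a nonzero type $\mathrm{III}$ summand. For every faithful normal state $\phi$, the theory of $(\cM,\phi)$ has an existentially indistinguishable pair. In particular, it is neither nearly model complete nor model complete, and it does not have quantifier elimination.
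\end{main}

\subsection{Organization of this paper}

We fix conventions in \S\ref{sec: prelim}. The construction with graphs is in \S\ref{sec: graphs}, and free products are treated in \S\ref{sec: free}. In \S\ref{sec: sums} we pass to direct sums and integrals and finish the proof of Theorem \ref{thm: tracial}. Theorem \ref{thm: III} is proved in \S\ref{sec: III}, and \S\ref{sec: remarks} lists open cases.

\section{Preliminaries}\label{sec: prelim}

\subsection{$\mathrm{W}^*$-probability spaces}

A \emph{$\mathrm{W}^*$-probability space} is a von Neumann algebra $\cM$ with a faithful normal state $\phi$. Its centralizer is denoted $\cM_\phi$ and its modular group $\sigma^\phi$. Put
\[
\norm{x}_\phi=\phi(x^*x)^{1/2},\qquad \norm{x}_\#=\bigl(\tfrac12\norm{x}_\phi^2+\tfrac12\norm{x^*}_\phi^2\bigr)^{1/2}.
\]
Let $S_1=S_1(\cM)$ be the set of contractions $a$ such that $\norm{ba}_\phi\le\norm{b}_\phi$ and $\norm{ba^*}_\phi\le\norm{b}_\phi$ for all $b\in\cM$. The following facts are direct consequences of the definition.
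\begin{itemize}
\item $S_1$ is convex and closed under products and adjoints. For $a\in S_1$ we have $\norm{ay}_\#\le\norm{y}_\#$ and $\norm{ya}_\#\le\norm{y}_\#$.
\item $S_1$ contains the unit ball of $\cM_\phi$. A unitary lies in $S_1$ if and only if it lies in $\cM_\phi$.
\item If $\cN\subseteq\cM$ is \emph{expected}, that is, the range of a $\phi$-preserving conditional expectation, then $S_1(\cN)=\cN\cap S_1(\cM)$.
\end{itemize}
By Takesaki's theorem, a state-preserving inclusion is expected exactly when it intertwines the modular groups. We always equip $M_s(\cM)=M_s(\C)\otimes\cM$ with the state $\tr_s\otimes\phi$.

\subsection{Continuous model theory}

We refer to \cite{BBHU} for metric structures, and use the language of \cite{AGHS} as summarized in \cite[\S1.1]{Arulseelan}. Its sorts are the multiples $KS_1$, with the metric given by $\norm{\cdot}_\#$. Quantifier-free formulas are continuous functions of finitely many \emph{moments} $\phi(P(\bx))$, where $P$ is a $*$-polynomial. After rescaling, all variables range over $S_1$. Ultraproducts of these structures are the Ocneanu ultraproducts \cite{AH}. If $\phi$ is a trace, then $S_1$ is the unit ball, $\norm{\cdot}_\#=\norm{\cdot}_2$, and we recover the usual language of tracial von Neumann algebras. A reader interested only in Theorem \ref{thm: tracial} may assume this throughout.

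An \emph{embedding} is an embedding of structures. Expected inclusions are embeddings. An embedding sends centralizer unitaries to centralizer unitaries, and it can only decrease the value of an $\inf$-formula. Limits of types are taken in the logic topology, in which type spaces are compact.

\begin{defn}
A $\mathrm{W}^*$-probability space $\cM$ has \emph{property $(\mathrm E)$} if $M_s(\cM)$ embeds into an ultrapower of $\cM$ whenever $s$ is a power of $2$.
\end{defn}

Equivalently, $\psi^{\cM}\le\psi^{M_s(\cM)}$ for all such $s$ and all $\inf$-sentences $\psi$. Since $M_s(\cdot)$ commutes with ultraproducts, property $(\mathrm E)$ passes to ultraproducts. For tracial algebras the case $s=2$ implies the others by iteration. For $\mathrm{II}_1$ factors the property passes to amplifications.

\subsection{Spectral gap}

Spectral gap allows quantification over a relative commutant; see \cite{Goldbring}. We use this in the following form. For a finite tuple $\bx=(x_s)$ and a constant $c>0$, consider the formula
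\begin{equation}\label{eq: D}
D_{\bx}(e)=\sup_{a\in S_1}\Bigl(\norm{[e,a]}_\#-2c\max_s\norm{[a,x_s]}_\#\Bigr).
\end{equation}

\begin{lem}\label{lem: D}
Suppose that every $a\in S_1$ is within distance $c\max_s\norm{[a,x_s]}_\#$ of an element of $S_1$ commuting with $\bx$. Then for $e\in S_1$,
\[
D_{\bx}(e)=\sup\{\norm{[e,a]}_\#: a\in S_1\text{ commutes with }\bx\}.
\]
\end{lem}

\begin{proof}
The inequality $\ge$ is clear. The reverse follows from $\norm{[e,a]}_\#\le\norm{[e,a']}_\#+2\norm{a-a'}_\#$.
\end{proof}

\section{Existential types under property $(\mathrm E)$}\label{sec: graphs}

\begin{thm}\label{thm: E}
If $\cN$ has property $(\mathrm E)$, then $\Th(\cN)$ has an existentially indistinguishable pair.
\end{thm}

In this section we fix such an $\cN$ and a free ultrafilter $\cU$ on $\N$, and put $\mathrm T=\Th(\cN)$. All matrix sizes are powers of $2$.

\subsection{Outline of the proof}

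We attach a type $p_G$ to each finite bipartite graph $G$ whose number of edges is a power of $2$. Let $K_L$ be the complete bipartite graph with $L$ vertices on each side, and let $H_L$ be the disjoint union of two copies of $K_L$. The steps are as follows.
\begin{enumerate}[(1)]
\item One formula $\theta$ satisfies $\theta(p_{K_L})=0$ and $\theta(p_{H_L})=1$ for all $L$.
\item If $G$ is almost tiled by copies of $H$, then $\psi(p_G)$ is almost bounded above by $\psi(p_H)$, for every $\inf$-formula $\psi$.
\item The graph $H_L$ is tiled by copies of $K_L$, and large complete graphs are almost tiled by copies of $H_L$. Hence $\psi(p_{K_L})$ and $\psi(p_{H_L})$ have the same limit.
\end{enumerate}

\subsection{Types of matrix tuples}

Let $\bx$ be a tuple of contractions in $M_r(\C)$. By $(\mathrm E)$, some ultrapower of $\cN$ contains $M_r(\C)$ unitally in its centralizer. We write $\tp(\bx)$ for the type of $\bx$ in any model of $\mathrm T$ with this property.

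This is well defined. Two such models have a common elementary extension, whose centralizer is a finite von Neumann algebra. Any two unital embeddings of $M_r(\C)$ into a finite von Neumann algebra are unitarily conjugate, and conjugation by a centralizer unitary is an automorphism of the structure. For the same reason, $\tp(\bx)$ is unchanged if $\bx$ is conjugated by a unitary or replaced by $\bx\otimes1$.

Every $\inf$-formula has the form
\begin{equation}\label{eq: psi}
\psi(\bx)=\inf_{\bz}F(m(\bx,\bz)),
\end{equation}
where $m$ lists the real and imaginary parts of finitely many moments. The map $m$ takes values in a fixed cube $[-R,R]^k$, and $F$ is continuous on this cube. For a type $p$, let $V(p)$ be the closure of the set of vectors $m(\bx,\bz)$, where $\bx$ is a fixed realization of $p$ and $\bz$ varies. The distance from a vector $v$ to $V(p)$ is the value at $p$ of the formula $\inf_{\bz}\norm{m(\bx,\bz)-v}_\infty$. So this distance depends only on $p$, and is continuous in $p$. Moreover, $\psi(p)=\min_{V(p)}F$.

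The next lemma is a form of the direct sum argument of \cite[\S4.2]{FJP}.

\begin{lem}\label{lem: average}
Let $s$ be a power of $2$ and let $\bx_1,\dots,\bx_s$ be tuples of contractions in $M_r(\C)$. Then
\[
\frac1s\sum_{a=1}^s V(\tp(\bx_a))\subseteq V(\tp(\bx_1\oplus\dots\oplus\bx_s)).
\]
\end{lem}

\begin{proof}
Let $\cN'$ be an ultrapower of $\cN$ with $M_r(\C)$ in its centralizer, and let $\bz_1,\dots,\bz_s$ be tuples in $S_1(\cN')$. The block diagonal tuple $\bigoplus_a\bz_a$ lies in $S_1(M_s(\cN'))$, and
\[
m\Bigl(\bigoplus_a\bx_a,\bigoplus_a\bz_a\Bigr)=\frac1s\sum_a m(\bx_a,\bz_a).
\]
By $(\mathrm E)$, the structure $M_s(\cN')$ embeds into a model of $\mathrm T$. The embedding preserves moments and carries $M_s(\C)\otimes M_r(\C)$ into the centralizer. Hence the displayed vector lies in $V(\tp(\bigoplus_a\bx_a))$. Now take closures.
\end{proof}

\subsection{Encoding graphs}

Let $\Gamma$ be the kernel of $SL_3(\Z)\to SL_3(\Z/2\Z)$. It has property (T) \cite{BHV}. Thus there are a finite generating set $S$ and a constant $c$ such that every unitary representation $\rho$ satisfies
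\begin{equation}\label{eq: Kazhdan}
\norm{\xi-P\xi}\le c\max_{s\in S}\norm{\rho(s)\xi-\xi},
\end{equation}
where $P$ is the projection onto the invariant vectors.

The images of $\Gamma$ in the groups $SL_3(\Z/2^k\Z)$ are finite $2$-groups of unbounded order. So $\Gamma$ has infinitely many inequivalent irreducible representations with finite image and with dimension a power of $2$. Only finitely many have a given dimension. Indeed, \eqref{eq: Kazhdan} applied to the identity matrix shows that inequivalent irreducibles of equal dimension satisfy $\max_s\norm{\pi(s)-\pi'(s)}_2\ge1/c$, and unitary groups are compact. We may therefore fix such representations $\pi_1,\pi_2,\dots$ with dimensions $d_1<d_2<\cdots$.

Let $G\subseteq\N\times\N$ be a finite set whose cardinality is a power of $2$, and let $l\in\N$. Choose a power $d$ of $2$ with $d\ge d_i,d_j$ for all $(i,j)\in G$, and let $\tilde\pi_i$ be the multiple of $\pi_i$ acting on $\C^d$. On $\ell^2(G)\otimes\C^d\otimes\C^d\otimes\C^{d_l}$, define three commuting representations
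\[
\mathbf X=\bigoplus_{(i,j)\in G}\tilde\pi_i\otimes1\otimes1,\qquad
\mathbf Y=\bigoplus_{(i,j)\in G}1\otimes\tilde\pi_j\otimes1,\qquad
\mathbf W=\bigoplus_{(i,j)\in G}1\otimes1\otimes\pi_l.
\]
We identify each representation with the tuple of its values on $S$, and write $\bx(G,l)=(\mathbf X,\mathbf Y,\mathbf W)$. Its type does not depend on $d$. If $G$ is partitioned into sets $G_a$ of equal size, then $\bx(G,l)=\bigoplus_a\bx(G_a,l)$.

Using \eqref{eq: D} with the constant $c$ from \eqref{eq: Kazhdan}, set
\[
\theta(\mathbf X,\mathbf Y,\mathbf W)=\frac12\sup_{e\in S_1}\bigl(D_{\mathbf W}(e)-D_{\mathbf X}(e)-2D_{\mathbf Y}(e)\bigr).
\]
In prenex form this is a $\sup\inf$-formula.

\begin{lem}\label{lem: theta}
Let $L$ be a power of $2$.
\begin{enumerate}[(1)]
\item If $G=I\times J$ with $|I|=|J|=L$, then $\theta(\bx(G,l))=0$ for all sufficiently large $l$.
\item If $G=(I_1\times J_1)\cup(I_2\times J_2)$, where these four sets have size $L$ and $I_1\cap I_2=J_1\cap J_2=\varnothing$, then $\theta(\bx(G,l))=1$ for all $l$.
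\end{enumerate}
\end{lem}

\begin{proof}
We work in a model of $\mathrm T$ containing the matrices in its centralizer. Conjugation by $\mathbf X$ is a unitary representation of $\Gamma$ for the Hilbert norm $\norm{\cdot}_\#$. The projection onto its invariant vectors is the average over the finite group $\mathbf X(\Gamma)$, so it preserves $S_1$. By \eqref{eq: Kazhdan}, Lemma \ref{lem: D} applies to $\mathbf X$, and likewise to $\mathbf Y$ and $\mathbf W$. In particular, all three functions $D$ take values in $[0,2]$. Taking $e=0$, we see that $0\le\theta\le1$.

(1) The matrix algebra factors as $B_1\otimes B_2\otimes B_3$, where
\[
B_1=B(\ell^2(I)\otimes\C^d),\qquad B_2=B(\ell^2(J)\otimes\C^d),\qquad B_3=M_{d_l}(\C).
\]
Here $\mathbf X$ lies in $B_1$, $\mathbf Y$ lies in $B_2$, and $\mathbf W$ generates $B_3$. Once $d_l\ge Ld$, the algebra $B_3$ contains a unital copy $B_0$ of $B_1$. Let $w\in B_1\otimes B_3$ be a unitary with $wB_0w^*=B_1$. It commutes with $\mathbf Y$.

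If $a\in S_1$ commutes with $\mathbf W$, then it commutes with $B_0$, and so $a'=waw^*\in S_1$ commutes with $\mathbf X$. For every $e\in S_1$ we obtain
\[
\norm{[e,a]}_\#\le\norm{[e,w^*]}_\#+\norm{[e,a']}_\#+\norm{[e,w]}_\#\le D_{\mathbf X}(e)+2D_{\mathbf Y}(e).
\]
Thus $D_{\mathbf W}\le D_{\mathbf X}+2D_{\mathbf Y}$, and $\theta=0$.

(2) Let $e$ equal $1$ on the summands indexed by $I_1\times J_1$ and $-1$ on the others. Since $I_1\cap I_2=\varnothing$, this is a linear combination of isotypic projections of $\mathbf X$. It therefore belongs to the algebra generated by $\mathbf X$, and $D_{\mathbf X}(e)=0$. Similarly $D_{\mathbf Y}(e)=0$. A permutation of $G$ exchanging its two halves defines a unitary $a$ that commutes with $\mathbf W$ and anticommutes with $e$. Hence $D_{\mathbf W}(e)=2$, and $\theta=1$.
\end{proof}

\subsection{Tilings}

A \emph{pattern} is a set $G\subseteq\{1,\dots,a\}\times\{1,\dots,b\}$ whose cardinality is a power of $2$. Define its type by the iterated ultralimit
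\begin{equation}\label{eq: pG}
p_G=\lim_{i_1\to\cU}\cdots\lim_{i_a\to\cU}\ \lim_{j_1\to\cU}\cdots\lim_{j_b\to\cU}\ \lim_{l\to\cU}\ \tp\bigl(\bx(\{(i_u,j_v):(u,v)\in G\},l)\bigr).
\end{equation}
Since $\cU$ is free, only increasing choices of indices matter. A \emph{copy} of a pattern $H$ is the image of $H$ under a pair of strictly increasing maps of the two coordinates. If $H'$ is a copy of $H$, then $p_{H'}=p_H$, because limits over indices that do not occur can be deleted from \eqref{eq: pG}.

\begin{lem}\label{lem: tiling}
Let $\psi$ be as in \eqref{eq: psi}, and let $\omega_F$ be a continuous increasing modulus of continuity for $F$ with respect to $\norm{\cdot}_\infty$. Suppose that the pattern $G$ is partitioned into sets of size $|H|$, and that all but a proportion $\eta$ of them are copies of $H$. Then
\[
\psi(p_G)\le\psi(p_H)+\omega_F(2R\eta).
\]
\end{lem}

\begin{proof}
Choose $v\in V(p_H)$ with $F(v)=\psi(p_H)$, and let $\epsilon>0$. For each choice of the indices in \eqref{eq: pG}, the matrix tuple $\bx$ for $G$ is the direct sum of the tuples $\bx_a$ for the parts. The number of parts is a power of $2$.

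If the $a$th part is a copy of $H$, then $\tp(\bx_a)$ has iterated limit $p_H$. So for a set of indices that is large for the iterated ultrafilter, $V(\tp(\bx_a))$ contains a point within $\epsilon$ of $v$ for all these parts simultaneously. For every other part, $V(\tp(\bx_a))$ contains a point within $2R$ of $v$. By Lemma \ref{lem: average}, $V(\tp(\bx))$ contains a point within $\epsilon+2R\eta$ of $v$. Hence
\[
\psi(\tp(\bx))\le\psi(p_H)+\omega_F(\epsilon+2R\eta).
\]
Take the iterated limit, and then let $\epsilon\to0$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm: E}}

\begin{proof}[Proof of Theorem \ref{thm: E}]
For $L$ a power of $2$, let $I_u=\{(u-1)L+1,\dots,uL\}$ and
\[
K_L=I_1\times I_1,\qquad H_L=(I_1\times I_1)\cup(I_2\times I_2).
\]
By Lemma \ref{lem: theta}, $\theta(p_{K_L})=0$ and $\theta(p_{H_L})=1$.

Let $\psi$ be an $\inf$-formula. As $H_L$ is the union of two copies of $K_L$, Lemma \ref{lem: tiling} gives
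\begin{equation}\label{eq: first}
\psi(p_{H_L})\le\psi(p_{K_L}).
\end{equation}
Now let $T\ge2$ be a power of $2$. The pattern $K_{TL}$ contains the pairwise disjoint copies
\[
(I_u\times I_v)\cup(I_{u+1}\times I_{v+1}),\qquad u\text{ odd},\quad 1\le u,v\le T-1,
\]
of $H_L$. They cover all but $T$ of the $T^2$ blocks $I_u\times I_v$. Group the remaining blocks in pairs and apply Lemma \ref{lem: tiling} with $\eta=1/T$. Letting $T\to\infty$ yields
\begin{equation}\label{eq: second}
\limsup_{L'\to\infty}\psi(p_{K_{L'}})\le\psi(p_{H_L})\qquad\text{for every }L.
\end{equation}
By \eqref{eq: first} and \eqref{eq: second}, the numbers $\psi(p_{K_L})$ and $\psi(p_{H_L})$ converge to the same limit. So $p=\lim_{k\to\cU}p_{K_{2^k}}$ and $q=\lim_{k\to\cU}p_{H_{2^k}}$ agree on all $\inf$-formulas, while $\theta(p)=0$ and $\theta(q)=1$.
\end{proof}

\section{Existential types in free products}\label{sec: free}

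Here we do not assume property $(\mathrm E)$. Its role is taken by the freedom to move one free factor while leaving the other in place.

\begin{thm}\label{thm: free}
Let $\cN=\cN_1*\cN_2$, where $\cN_1$ and $\cN_2$ are separable diffuse tracial von Neumann algebras. Then $\Th(\cN)$ has an existentially indistinguishable pair.
\end{thm}

\subsection{A free factor in a corner}

The following is a standard compression computation.

\begin{lem}\label{lem: corner}
For every $m\ge4$ there is a tracial von Neumann algebra $\cQ_m$ such that
\[
\cN\cong M_m(\C)\otimes\cP_m,\qquad \cP_m=L(\F_4)*\cQ_m.
\]
\end{lem}

\begin{proof}
Choose a copy $A_i\subseteq\cN_i$ of $\C^m$ whose atoms have trace $1/m$. By \cite{Dykema1}, $\mathcal F=A_1*A_2$ is the interpolated free group factor $L(\F_{2-2/m})$. By the compression formula \cite{Dykema2}, we can write $\mathcal F=M_m(\C)\otimes L(\F_{(m-1)^2})$, with $A_1$ the diagonal of $M_m(\C)$.

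Choose a unitary $v\in\mathcal F$ with $vA_2v^*=A_1$. Conjugating the decomposition $A_1*\cN_2=\mathcal F*_{A_2}\cN_2$ by $v$ gives $A_1*\cN_2=\mathcal F*_{A_1}v\cN_2v^*$. Therefore
\[
\cN=\cN_1*_{A_1}(A_1*\cN_2)=\mathcal F*_{A_1}\mathcal B=\mathcal F*_{M_m(\C)}\bigl(M_m(\C)*_{A_1}\mathcal B\bigr),
\]
where $\mathcal B=\cN_1*_{A_1}v\cN_2v^*$. Write $M_m(\C)*_{A_1}\mathcal B=M_m(\C)\otimes\cQ$. Then $\cN=M_m(\C)\otimes(L(\F_{(m-1)^2})*\cQ)$, and $(m-1)^2\ge4$.
\end{proof}

In particular, $\cN$ and $\cP_m$ are $\mathrm{II}_1$ factors. For each power $m\ge4$ of $2$, fix such a decomposition. Let $\mathbf a=(a_1,a_2)$ and $\mathbf b=(b_1,b_2)$ be the four canonical generators of $L(\F_4)\subseteq\cP_m$. Define two pairs of unitaries in $\cN$ by
\[
\mathbf X_m=1_m\otimes\mathbf a,\qquad \mathbf Y_m=1_{m/2}\otimes\diag(\mathbf a,\mathbf b).
\]

\subsection{Comparing existential types}

\begin{lem}\label{lem: chain}
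Every $\inf$-formula $\psi$ satisfies $\psi^{\cN}(\mathbf X_{2m})\le\psi^{\cN}(\mathbf Y_{2m})\le\psi^{\cN}(\mathbf X_m)$.
\end{lem}

\begin{proof}
The assignment $a_i\mapsto a_i$, $b_i\mapsto b_1a_ib_1^{-1}$ is an injective endomorphism of $\F_4$. Together with the identity of $\cQ_{2m}$, it defines an embedding $\beta$ of $\cP_{2m}$ into itself. The embedding $\id\otimes\beta$ of $\cN$ into itself sends $\mathbf Y_{2m}$ to $1_m\otimes\diag(\mathbf a,b_1\mathbf ab_1^*)$. This pair is unitarily conjugate to $\mathbf X_{2m}$, which proves the first inequality.

The pair $\mathbf Y_{2m}$ commutes with a unital copy of $M_m(\C)$. After conjugating by a unitary, we may thus assume that $\mathbf Y_{2m}=1_m\otimes\mathbf y$ with $\mathbf y$ in $\cP_m$. The entries of $\mathbf y$ are free Haar unitaries, since this is true of both $\mathbf a$ and $\mathbf b$.

Write $\cP_m=\mathrm W^*(\mathbf a)*\cQ'$. By Popa's theorem \cite{Popa}, $\cP_m^{\cU}$ contains a Haar unitary $u$ that is free from $\cP_m$. Then $u\cQ'u^*$ is free from $\mathbf y$. So there is an embedding $\cP_m\to\cP_m^{\cU}$ that sends $\mathbf a$ to $\mathbf y$ and equals $\Ad u$ on $\cQ'$. Tensoring with $M_m(\C)$ gives an embedding $\cN\to\cN^{\cU}$ sending $\mathbf X_m$ to $\mathbf Y_{2m}$. Hence $\psi^{\cN}(\mathbf Y_{2m})=\psi^{\cN^{\cU}}(\mathbf Y_{2m})\le\psi^{\cN}(\mathbf X_m)$.
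\end{proof}

\subsection{The relative commutants}

\begin{lem}\label{lem: free gap}
Let $\mathbf Z=(Z_1,Z_2)$ be $\mathbf X_m$ or $\mathbf Y_m$. Its relative commutant $C$ in $\cN$ is $M_m(\C)$ in the first case and $M_{m/2}(\C)\oplus M_{m/2}(\C)$ in the second. For all $x\in\cN$,
\[
\norm{x-E_C(x)}_2\le2\max_i\norm{[x,Z_i]}_2.
\]
\end{lem}

\begin{proof}
Conjugation by $\mathbf Z$ is a representation of $\F_2$ on $L^2(\cN)$. On each matrix entry it acts by $\xi\mapsto\gamma(g)\xi\gamma'(g)^*$, where each of $\gamma,\gamma':\F_2\to\F_4$ is the inclusion given by $\mathbf a$ or by $\mathbf b$.

As an $L(\F_4)$-bimodule, $L^2(\cP_m)$ is the direct sum of $\ell^2(\F_4)$ and copies of the coarse bimodule. On the coarse part we obtain a multiple of the regular representation of $\F_2$. On $\ell^2(\F_4)$ we obtain a permutation representation. If $\gamma\ne\gamma'$, its stabilizers are trivial. If $\gamma=\gamma'$, the identity element is fixed and all other stabilizers are cyclic.

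So the invariant vectors form the stated algebra $C$, and the representation on $C^\perp$ is weakly contained in the regular one. In the regular representation, the sum of the two generators and their inverses has norm $2\sqrt3$ by Kesten's theorem \cite{Kesten}. Consequently
\[
\sum_{i=1}^2\norm{[x,Z_i]}_2^2\ge(4-2\sqrt3)\norm{x-E_C(x)}_2^2\ge\tfrac12\norm{x-E_C(x)}_2^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: free}]
As in \cite[\S4.5]{FJP}, we test whether the relative commutant is a factor. With $c=2$ in \eqref{eq: D}, let
\[
\theta(\mathbf Z)=\sup_{\norm{e}\le1}\Bigl(\norm{e-\tau(e)}_2-2\max_i\norm{[e,Z_i]}_2-D_{\mathbf Z}(e)\Bigr).
\]
This is a $\sup\inf$-formula. Lemma \ref{lem: D} applies to $\mathbf X_m$ and $\mathbf Y_m$ by Lemma \ref{lem: free gap}, and $0\le\theta\le1$ on these pairs.

For $\mathbf Z=\mathbf X_m$, the algebra $C$ is a factor. Averaging over its unitary group gives
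\[
\norm{E_C(e)-\tau(e)}_2\le\sup_{u\in U(C)}\norm{E_C([e,u])}_2\le D_{\mathbf Z}(e).
\]
Together with Lemma \ref{lem: free gap}, this shows that $\theta(\mathbf X_m)=0$. For $\mathbf Z=\mathbf Y_m$, the central element $e=1\oplus(-1)$ of $C$ shows that $\theta(\mathbf Y_m)=1$.

By Lemma \ref{lem: chain}, each $\inf$-formula has the same limit along $(\mathbf X_m)$ and $(\mathbf Y_m)$. The ultralimits of $\tp^{\cN}(\mathbf X_m)$ and $\tp^{\cN}(\mathbf Y_m)$ are the required pair.
\end{proof}

\section{Direct sums and direct integrals}\label{sec: sums}

\begin{lem}\label{lem: sum}
Let $\cM=\cN\oplus\cN'$ be a $\mathrm W^*$-probability space in which $\cN$ has weight $\alpha>0$. If $\Th(\cN)$ has an existentially indistinguishable pair, then so does $\Th(\cM)$.
\end{lem}

\begin{proof}
Realize the pair by tuples $\bx,\bx'$ in $\cN^{\cU}$. Let $f=1\oplus0$, and consider $(\bx\oplus0,f)$ and $(\bx'\oplus0,f)$ in $\cM^{\cU}=\cN^{\cU}\oplus\cN'^{\cU}$. The set $S_1$ of a direct sum is the product of the two sets $S_1$. If we fix the second components of the witnesses, an $\inf$-formula evaluated at $(\bx\oplus0,f)$ becomes an $\inf$-formula evaluated at $\bx$ in $\cN^{\cU}$. Taking the infimum over the second components, we see that the two tuples agree on all $\inf$-formulas.

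To separate them, relativize $\theta$ as in \cite[\S5.1]{FJP}, replacing every moment $\phi(P)$ by $\alpha^{-1}\phi(fP)$. The resulting $\sup\inf$-formula takes the values $\theta(\bx)$ and $\theta(\bx')$.
\end{proof}

\begin{lem}\label{lem: integral}
Let $(\cM,\phi)=\int^\oplus(\cM_\omega,\phi_\omega)\,d\mu(\omega)$ have separable predual. If almost every fiber has property $(\mathrm E)$, then so does $(\cM,\phi)$.
\end{lem}

\begin{proof}
Multiplying the test element $b$ in the definition of $S_1$ by diagonal projections shows that $a\in S_1(\cM)$ if and only if $a(\omega)\in S_1(\cM_\omega)$ almost everywhere. The latter condition is Borel in $(\omega,a(\omega))$, since it can be tested on countably many measurable sections. The same applies to $M_s(\cM)$.

Fix a finite tuple $\bx$ in $S_1(M_s(\cM))$, a finite list of moments, and $\epsilon>0$. By $(\mathrm E)$, for almost every $\omega$ there is a tuple $\bz(\omega)$ in $S_1(\cM_\omega)$ whose listed moments are within $\epsilon$ of those of $\bx(\omega)$. The Jankov--von Neumann selection theorem provides a measurable choice. Integrating gives a tuple $\bz$ in $S_1(\cM)$ whose listed moments are within $\epsilon$ of those of $\bx$. Hence $\psi^{\cM}\le\psi^{M_s(\cM)}$ for every $\inf$-sentence $\psi$.
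\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: tracial}]
In case (1), $\cN$ has property $(\mathrm E)$ and Theorem \ref{thm: E} applies. In case (2), Theorem \ref{thm: free} applies. Lemma \ref{lem: sum} then gives the conclusion for $\cM$. If \eqref{eq: FJP} holds, the integral over the set in question is a summand satisfying (1), by Lemma \ref{lem: integral}.
\end{proof}

\section{Algebras of type $\mathrm{III}$}\label{sec: III}

All algebras in this section have separable predual, apart from ultraproducts. Our aim is to prove property $(\mathrm E)$ for every faithful normal state on a type $\mathrm{III}$ factor.

\subsection{Approximating the state}

If faithful normal states $\phi_k$ converge to $\phi$ in norm, then
\begin{equation}\label{eq: close states}
\prod_{k\to\cU}(\cM,\phi_k)=(\cM,\phi)^{\cU},
\end{equation}
because the two constructions have the same null sequences and the same limit state.

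\begin{lem}\label{lem: limits}
In each of the following situations, $(\cM,\phi)$ has property $(\mathrm E)$ provided that every $(\cM_k,\phi_k)$ does.
\begin{enumerate}[(1)]
\item $\cM_k=\cM$ and $\norm{\phi_k-\phi}\to0$.
\item $\cM_k=f_k\cM f_k$ for projections $f_k\in\cM_\phi$ increasing to $1$, and $\phi_k$ is the normalized restriction of $\phi$.
\item The $\cM_k$ form an increasing sequence of unital subalgebras with dense union, all expected with respect to one faithful normal state $\rho$, and $\phi_k=\phi|_{\cM_k}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\cM'=\prod_{k\to\cU}(\cM_k,\phi_k)$, which has property $(\mathrm E)$. In (1) we have $\cM'=\cM^{\cU}$ by \eqref{eq: close states}. This also holds in (2), since $S_1(\cM_k)=f_kS_1(\cM)f_k$ and $\norm{a-f_kaf_k}_\#\le2\norm{1-f_k}_\#$ for $a\in S_1(\cM)$.

In (3), let $E_k$ be the $\rho$-preserving expectation onto $\cM_k$. The functionals $\rho(a\,\cdot)$ with $a\in\bigcup_k\cM_k$ are norm dense in $\cM_*$, and each is eventually fixed by $E_k$. So $\phi\circ E_k\to\phi$ in norm. By \eqref{eq: close states}, $\cM'$ is an expected subalgebra of $\prod_{k\to\cU}(\cM,\phi\circ E_k)=\cM^{\cU}$, with expectation $(E_k)_k$. It contains $\cM$, because $E_k(x)\to x$ $*$-strongly.

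In all cases we have expected inclusions $\cM\subseteq\cM'\subseteq\cM^{\cU}$. Hence, for a suitable ultrafilter $\cV$, there are embeddings $M_s(\cM)\to M_s(\cM')\to\cM'^{\cV}\to(\cM^{\cU})^{\cV}$.
\end{proof}

\begin{lem}\label{lem: type II}
Let $\cQ$ be a type $\mathrm{II}$ factor whose finite corners have property $(\mathrm E)$ for their traces. Then $(\cQ,\phi)$ has property $(\mathrm E)$ for every faithful normal state $\phi$.
\end{lem}

\begin{proof}
Write $\phi=\Tr(h\,\cdot)$. We can approximate $h$ in $L^1$ by nonsingular densities $\sum_jt_je_j$, where the $e_j$ are orthogonal projections of finite trace with sum $1$. By Lemma \ref{lem: limits} (1) and (2), we may assume that $\cQ$ is finite and that $h=\sum_jt_je_j$ is a finite sum with all $t_j>0$.

Let $\iota:M_s(\cQ)\to\cQ^{\cU}$ be a trace-preserving embedding. Since $\cQ^{\cU}$ is a factor, after a unitary conjugation we have $\iota(1\otimes e_j)=e_j$ for all $j$. Then $\iota(1\otimes h)=h$. So $\iota$ preserves the states, and it intertwines the modular groups $\Ad(1\otimes h^{it})$ and $\Ad h^{it}$.
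\end{proof}

\subsection{Type $\mathrm{III}_\lambda$ for $0<\lambda\le1$}

\begin{prop}\label{prop: lambda}
If $\cM$ is a factor of type $\mathrm{III}_\lambda$ with $0<\lambda\le1$, then $(\cM,\phi)$ has property $(\mathrm E)$ for every faithful normal state $\phi$.
\end{prop}

\begin{proof}
The case $\lambda=1$ is known; see \cite[\S6.3]{FJP} and \cite[Fact 1.3]{Arulseelan}. Indeed, $M_s(\cM)\cong\cM$, and any two faithful normal states are approximately unitarily equivalent by \cite{CS}. So \eqref{eq: close states} gives $M_s(\cM)^{\cU}\cong\cM^{\cU}$.

Let $\lambda<1$ and $t_0=2\pi/|\log\lambda|$. We use the following facts from \cite[\S\S1.3, 3.4, 4.2]{Connes} and \cite{Takesaki}.
\begin{itemize}
\item The automorphism $\sigma^\phi_{t_0}$ is implemented by a unitary in the center of $\cM_\phi$. Consequently $\phi=\rho(h\,\cdot)$, where $\rho$ is a faithful normal state with $\sigma^\rho_{t_0}=\id$, and $h\in\cM_\rho$ is positive, bounded and invertible.
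\item For such a state $\rho$, the centralizer $\cM_\rho$ is a $\mathrm{II}_1$ factor. There is an isometry $w\in\cM$ with $\sigma_t^\rho(w)=\lambda^{it}w$ and $\rho(wxw^*)=\lambda\rho(x)$ for all $x$.
\end{itemize}

Write $1/s=\sum_i\lambda^{k_i}$ as a finite or countable sum with integers $k_i\ge0$, by choosing the terms greedily. Choose a partition of $1$ into projections $e_{a,i}\in\cM_\rho$, for $1\le a\le s$, with $\rho(e_{a,i})=\lambda^{k_i}$. The range projection of $w^{k_i}$ has the same trace. So multiplying $w^{k_i}$ on the left by a partial isometry of $\cM_\rho$ gives an isometry $w_{a,i}$ with range $e_{a,i}$. Define
\[
\iota:M_s(\cM)\to\cM,\qquad \iota([x_{ab}])=\sum_i\sum_{a,b}w_{a,i}\,x_{ab}\,w_{b,i}^*.
\]
This is a unital normal $*$-homomorphism with $\rho\circ\iota=\tr_s\otimes\rho$. It intertwines the corresponding modular groups, because the eigenvalues of $w_{a,i}$ and $w_{b,i}^*$ cancel.

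Put $h'=\iota(1\otimes h)\in\cM_\rho$ and $\phi'=\rho(h'\,\cdot)$. Since $\sigma_t^{\phi'}=\Ad(h')^{it}\circ\sigma^\rho_t$, the map $\iota$ is an expected inclusion of $(M_s(\cM),\tr_s\otimes\phi)$ into $(\cM,\phi')$. The elements $h$ and $h'$ have the same distribution in the $\mathrm{II}_1$ factor $\cM_\rho$. Hence there are unitaries $u_k\in\cM_\rho$ with $\norm{u_kh'u_k^*-h}_2\to0$. The corresponding conjugates of $\phi'$ converge to $\phi$ in norm, and \eqref{eq: close states} gives $(\cM,\phi')^{\cU}\cong(\cM,\phi)^{\cU}$.
\end{proof}

\subsection{Type $\mathrm{III}_0$}

Let $\cM$ be a type $\mathrm{III}_0$ factor. Connes's discrete decomposition \cite[\S5.3]{Connes} states that $\cM=\cN\rtimes_\alpha\Z$, with the following properties. The algebra $\cN$ has type $\mathrm{II}_\infty$ and diffuse center, on which $\alpha$ is ergodic. It has a faithful normal semifinite trace with $\Tr\circ\alpha\le\lambda\Tr$ for some $\lambda<1$.

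Disintegrate $(\cN,\Tr)=\int^\oplus(\cN_\omega,\Tr_\omega)\,d\mu(\omega)$ over the center $L^\infty(\Omega,\mu)$, where $\mu$ is a probability measure. Then $\alpha$ is given by an invertible nonsingular transformation $T$ of $\Omega$ and by isomorphisms $\cN_\omega\to\cN_{T\omega}$. Being ergodic on a nonatomic space, $T$ is conservative. Let $\cP_\omega$ be a measurably chosen corner of $\cN_\omega$ of trace $1$.

\begin{lem}\label{lem: recurrence}
Almost every $\cP_\omega$ has property $(\mathrm E)$.
\end{lem}

\begin{proof}
Let $c_n(\omega)$ be the factor by which the isomorphism $\cN_\omega\to\cN_{T^n\omega}$ multiplies the trace, and let $r_n=d(\mu\circ T^n)/d\mu$. Then
\[
\cP_{T^n\omega}\cong\cP_\omega^{1/c_n(\omega)},\qquad c_n(\omega)r_n(\omega)\le\lambda^n,
\]
where the second relation restates $\Tr\circ\alpha^n\le\lambda^n\Tr$.

Fix an $\inf$-sentence $\psi$ and a rational number $q$, and consider the measurable set
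\[
A=\{\omega:\psi^{M_2(\cP_\omega)}<q<\psi^{\cP_\omega}\}.
\]
It suffices to show that $A$ is null, since countably many $\inf$-sentences are dense in all of them.

Suppose that $\mu(A)>0$. By Hopf's recurrence theorem \cite[Chapter 1]{Aaronson},
\[
\sum_{n\ge1}1_A(T^n\omega)\,r_n(\omega)=\infty\qquad\text{for almost every }\omega\in A.
\]
For such an $\omega$, there are infinitely many $n$ with $T^n\omega\in A$ and $r_n(\omega)\ge\lambda^{n/2}$. These $n$ satisfy $c_n(\omega)\le\lambda^{n/2}$. Thus $\psi^{\cP_\omega^t}>q$ for arbitrarily large $t$.

On the other hand, $\cP_\omega^t$ contains a direct sum of copies of $M_2(\cP_\omega)$ filling all but a corner of normalized trace at most $2/t$. Copying a witness into each summand, as in \cite[\S6.2]{FJP}, gives
\[
\limsup_{t\to\infty}\psi^{\cP_\omega^t}\le\psi^{M_2(\cP_\omega)}<q.
\]
This is a contradiction.
\end{proof}

\begin{prop}\label{prop: zero}
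If $\cM$ is a factor of type $\mathrm{III}_0$, then $(\cM,\phi)$ has property $(\mathrm E)$ for every faithful normal state $\phi$.
\end{prop}

\begin{proof}
We use Connes's approximation of $\cM$ by semifinite subalgebras \cite[\S5.3]{Connes}. Let $u$ implement $\alpha$. Choose decreasing sets $B_k\subseteq\Omega$ with $0<\mu(B_k)\to0$, and let $\cM_k$ be generated by $\cN$ and $u1_{\Omega\setminus B_k}$. These algebras increase, and their union is dense.

Let $\rho$ be a faithful normal state on $\cM$ that factors through the canonical expectation onto $\cN$. Then $\sigma_t^\rho$ preserves $\cN$, fixes its center, and maps $u$ into $u\cN$. So it preserves $\cM_k$, and each $\cM_k$ is expected with respect to $\rho$.

The partial isometry $u1_{\Omega\setminus B_k}$ links $\omega$ to $T\omega$ unless $\omega\in B_k$. Almost every orbit visits $B_k$ infinitely often in both directions. Hence these links cut it into finite segments, each meeting $B_k$ exactly once. It follows that $1_{B_k}$ has full central support in $\cM_k$ and that $1_{B_k}\cM_k1_{B_k}=\cN1_{B_k}$. The fibers of $\cM_k$ are therefore amplifications of the factors $\cN_\omega$.

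By Lemmas \ref{lem: recurrence}, \ref{lem: type II} and \ref{lem: integral}, $\cM_k$ has property $(\mathrm E)$ for every faithful normal state. Lemma \ref{lem: limits} (3) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: III}]
Almost every fiber of the type $\mathrm{III}$ summand of $\cM$ is a type $\mathrm{III}$ factor. By Propositions \ref{prop: lambda} and \ref{prop: zero} and Lemma \ref{lem: integral}, this summand has property $(\mathrm E)$ for the normalized restriction of $\phi$. Now apply Theorem \ref{thm: E} and Lemma \ref{lem: sum}.
\end{proof}

\section{Further remarks}\label{sec: remarks}

\subsection{The remaining semifinite cases}

The statement one would most like to have is Farah's conjecture in full, and we have neither proved nor refuted it. Among $\mathrm{II}_1$ factors, Theorem \ref{thm: tracial} leaves open those that fail property $(\mathrm E)$ and are not elementarily equivalent to a free product of diffuse algebras. For a type $\mathrm{II}_\infty$ factor with a faithful normal state, Lemma \ref{lem: type II} and Theorem \ref{thm: E} give an existentially indistinguishable pair when the finite corners have property $(\mathrm E)$. We have no result without that assumption.

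\subsection{More quantifiers}

Our comparisons of types come from embeddings, and an embedding controls only one block of quantifiers. They show that $\sup\inf$-formulas cannot be reduced to combinations of one-quantifier formulas. They do not decide whether the theories in Theorems \ref{thm: tracial} and \ref{thm: III} can admit a reduction to two or more blocks.

\end{document}
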